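\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\head}[1]{\par\medskip{\it #1:}}
\newcommand{\stm}[1]{\par\medskip\noindent{\bf #1.}}

\begin{document}

\title{Exact asymptotics of the heat current in a disordered harmonic chain with finitely many pins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the large-$N$ form, including the prefactor, of the disorder averaged heat current $\la J\ra_n$ in a mass disordered harmonic chain of $N$ sites with $n$ pinning centers. For white noise baths and for Rubin baths we prove that $\la J\ra_1\sim(\ln N/N)^{3/2}$, $\la J\ra_2\sim N^{-3/2}$, and $\la J\ra_n\sim N^{-(n+1)/2}(\ln N)^{n-3}$ for $n\ge3$. This disproves the law $N^{-(n-1/2)}$ proposed by Roy and Dhar for every $n\geq3$. For $n=2$ it replaces the known two-sided bounds by an exact limit. The masses may have any nondegenerate distribution with compact support in $(0,\infty)$, so binary isotope mixtures are included.
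\end{abstract}

\maketitle

Disorder localizes waves in one dimension \cite{Anderson}, but it does so unevenly for phonons. In a chain with random masses the localization length diverges at low frequency, and a sample of $N$ atoms still conducts through the modes with $\om\lesssim N^{-1/2}$ \cite{MI}. An onsite potential reflects these modes almost completely. A handful of pinned atoms can therefore change the power of $N$ in the heat current. In this paper we determine exactly how it changes.

Let us recall what is known. The two standard reservoirs are white noise baths, model (a), studied by Casher and Lebowitz \cite{CL}, and semi-infinite ordered chains, model (b), studied by Rubin and Greer \cite{RG}. For model (b) without pins, Verheggen \cite{Ver} proved $\la J\ra\sim N^{-1/2}$. Dhar \cite{Dhar} treated both models in one framework. Roy and Dhar (RD) \cite{RD} then argued that the exponent is set by the number $n$ of pins. They replaced the transmission at $\om\lesssim N^{-1/2}$ by that of an ordered chain, and predicted $N^{-3/2}$ for $n=1$ and $N^{-(n-1/2)}$ for $n\ge2$. The strongest rigorous result with pins that we know of is due to Ajanki and Huveneers \cite{AH}. For fixed ends ($n=2$), and masses with a compactly supported density that is $C^1$ on its support, they proved $cN^{-3/2}\le\la J\ra\le CN^{-3/2}$. Later non-rigorous studies of the size dependence include \cite{Ash,Fog}.

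Here we obtain the exact asymptotics for every $n\ge1$, with no smoothness assumption on the masses. We expand the transmission in conical functions, a classical device for random layers \cite{GV,Pap} that has also been applied to stacks with uniformly random phases \cite{NE}. In the chain the phases are not uniform, and resonances probe them on the very fine scale $\om^2$. The main new step, Lemma 2, controls that scale by reversing the order of the masses inside blocks.

We take the Hamiltonian
\begin{equation}
H=\sum_{l=1}^N\frac{p_l^2}{2m_l}+\frac k2\sum_{l=1}^{N-1}(x_{l+1}-x_l)^2+\frac12\sum_{j=1}^nk_jx_{l_j}^2 ,\qquad k_j>0 .
\end{equation}
The masses are independent and identically distributed in a compact subset of $(0,\infty)$, with mean $m$ and variance $\sigma^2>0$. Sites $1$ and $N$ are coupled to baths at temperatures $T_L>T_R$, with friction $\gamma>0$ in model (a). In model (b) the bath chains have masses $m$ and springs $k$. As in RD, the first pin is at $l_1=1$, and for $n\ge2$ the last is at $l_n=N$. We assume $l_{j+1}-l_j=d_jN+o(\sqrt N)$ with fixed $d_j>0$.

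Put $J_0=k_B(T_L-T_R)\sqrt{k/m}/\pi$ and $\mN=N\sigma^2/m^2$. Let $\kappa_j=k_j/k$, except that for a pin at an end site in model (a) we set $\kappa_j=(k_j/k)(mk/\gamma^2)^{1/4}$.

\stm{Theorem} {\it In both models, as $N\to\infty$ with all other parameters fixed,
\begin{align}
\la J\ra_1&\simeq\frac{16\,J_0}{3\kappa_1^2}\Big(\frac{\ln N}{\mN}\Big)^{3/2},\label{J1}\\
\la J\ra_2&\simeq\frac{\mA_2\,J_0}{\kappa_1\kappa_2}\,\mN^{-3/2},\label{J2}\\
\la J\ra_n&\simeq\frac{\mA_n\Theta\,J_0}{\kappa_1\cdots\kappa_n}\,\mN^{-(n+1)/2}(\ln N)^{n-3},\qquad n\ge3,\label{Jn}
\end{align}
where $\simeq$ means that the ratio tends to one. The constants are
\begin{align*}
\mA_2&=4\sqrt\pi\int_0^\infty\frac{\cos[2s\ln(\kappa_1/\kappa_2)]}{(s^2+1/4)^{3/2}\cosh\pi s}\,ds,\\
\mA_n&=2^{3n+1}\pi^{2-n}\,\Gamma\Big(\frac{n+1}2\Big)\int_0^\infty\frac{\sin^nt}{t^{n-2}}\,dt\qquad(n\ge3),\\
\Theta&=\sum_{\mathbf p\in\mathbb Z^{n-1},\ \sum_jd_jp_j=0}\Big(1+12\sum_jd_jp_j^2\Big)^{-(n+1)/2}.
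\end{align*}
In particular $\mA_3=256$ and $\mA_4=1536/\sqrt\pi$.}

\medskip
The rest of the paper proves this. We use units $m=k=1$ and write $m_l=1+\eta_l$. The letters $C,c$ denote positive constants independent of $N$ and $\om$. ``Negligible'' means smaller than every power of $1/N$. We freeze the masses at the pins and at the two ends, and all estimates are uniform in them.

\head{Transfer matrices} Our starting point is the standard formula \cite{CL,Dhar,RD}
\begin{equation}
\la J\ra=\frac{J_0}2\int_0^\infty\la\mT\ra\,d\om,\qquad \mT=4z_2^2\,|(\hat Z^{-1})_{1N}|^2 .
\end{equation}
Here $\hat Z$ is tridiagonal, with off-diagonal entries $-1$ and diagonal entries $2+V_l-m_l\om^2-z(\delta_{l1}+\delta_{lN})$. We have $V_{l_j}=k_j$ and $V_l=0$ elsewhere. For $\om<2$ write $\om=2\sin(q/2)$. The bath parameter $z=z_1+iz_2$ is $1+i\gamma\om$ in model (a). In model (b) it is $e^{iq}$, and $\mT=0$ for $\om\ge2$.

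Let $\hat D=\hat T_N\cdots\hat T_1$, where $\hat T_l=\left(\begin{smallmatrix}2+V_l-m_l\om^2&-1\\1&0\end{smallmatrix}\right)$. Then $|(\hat Z^{-1})_{1N}|^{-1}=|(1,-z)\hat D(1,z)^T|$. A real matrix $G$ of determinant one satisfies $|(i,1)G(1,i)^T|^2=2+\|G\|_2^2$, with $\|\cdot\|_2$ the Hilbert--Schmidt norm. Hence
\begin{equation}
\mT=\frac4{2+\|M\|_2^2}\le\min\Big(1,\frac2{\|M\|}\Big),\qquad
M=\frac1{z_2}\begin{pmatrix}0&-z_2\\1&-z_1\end{pmatrix}\hat D\begin{pmatrix}1&0\\z_1&z_2\end{pmatrix}.\label{T}
\end{equation}

At small $q$ we use the vectors $(x_l,y_l^\pm)$ defined by $x_{l\pm1}=x_l\cos q\mp y_l^\pm\sin q$. Crossing a bond is then the rotation $R_q$ by the angle $q$. Crossing site $l$ is the matrix $U_l=U(a\eta_l-V_l/\sin q)$, where $a=2\tan(q/2)$ and $U(t)=\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$. Put $D(x)={\rm diag}(1/x,x)$ and $u+i\gamma_q=(z-\cos q)/\sin q$. Thus $u=O(q)$ and $\gamma_q=\gamma+O(q^2)$, with $\gamma=1$ in model (b). Up to a sign,
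\[
M=D(\gamma_q^{-1/2})\,U(u)\,U_NR_qU_{N-1}\cdots R_qU_1\,U(u)\,D(\gamma_q^{1/2}).
\]
Split each $R_q$ into two halves and absorb the end factors into the end pins. For $n\ge2$ this gives
\begin{equation}
M=P_nA_{n-1}P_{n-1}\cdots A_1P_1 .
\end{equation}
Here $A_j$ is a product of $\ell_j=l_{j+1}-l_j-1$ independent copies of $S=R_{q/2}U(a\eta)R_{q/2}$. The pin matrix $P_j$ has lower left entry $-\kappa_j/q+O(1)$ and all other entries $O(1)$. Its singular value decomposition is therefore
\begin{equation}
P_j=R_{-\pi/2+O(q)}\,D(\ep_j)\,R_{O(q)},\qquad \ep_j=(q/\kappa_j)(1+O(q)).\label{svd}
\end{equation}

Let $v_\theta=(\cos\theta,\sin\theta)$ and $e_p(\theta)=e^{2ip\theta}$. For complex $h$, define operators on continuous $\pi$-periodic functions by
\[
[\mL_h(G)f](\theta)=|Gv_\theta|^{2h}f(\arg Gv_\theta),\qquad K_h=\la\mL_h(S)\ra .
\]
They obey $\mL_h(GG')=\mL_h(G')\mL_h(G)$. So $\la\mL_h(A)\ra=K_h^\ell$ when $A$ is a product of $\ell$ independent copies of $S$. We write $\|\cdot\|_\infty$ for the supremum norm and its operator norm, and we put $\tau_\ell=\sigma^2q^2\ell/4$ and $\tau=\tau_N$. The first lemma is a form of the usual weak-disorder expansion \cite{MI,PF}.

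\stm{Lemma 1} {\it Let $q\le q_0$, with $q_0$ small.

(i) For real $|h|\le2$ and every unit vector $v$, $\la|Av|^{2h}\ra\le C\exp[\tau_\ell h(h+1)+C\ell q^3]$.

(ii) Let ${\rm Re}\,h\in\{-\frac12,-1\}$ and $\ell q^3\le1$. Then $\|K_h^\ell\|_\infty\le C$. If also $B=1+|p|+|h|\le q^{-1/2}$, then
\[
\|K_h^\ell e_p-\lambda_p^\ell e_p\|_\infty\le CB^4(q+\ell q^3),\qquad\lambda_p^\ell=e^{2ipq\ell+\tau_\ell[h(h+1)-3p^2]} .
\]}

{\it Proof.} The generator of $\mL_h(U(t))$ is $X=\cos^2\theta\,\partial_\theta+h\sin2\theta$, so
\[
Xe_p=ip\,e_p+\tfrac i2(p-h)e_{p+1}+\tfrac i2(p+h)e_{p-1}.
\]
The diagonal element of $X^2$ is $\frac12[h(h+1)-3p^2]$. Since $\la\eta\ra=0$, Taylor's formula gives
\[
K_he_p=\lambda_pe_p+\sum_{0<|j|\le2}c_je_{p+j}+O(q^3B^3),\qquad c_j=O(q^2B^2).
\]
Set $\tilde e_p=e_p+\sum_jc_je_{p+j}/(e^{2ipq}-e^{2i(p+j)q})$. Then $\tilde e_p=e_p+O(qB^2)$ and $K_h\tilde e_p=\lambda_p\tilde e_p+O(q^3B^4)$.

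For real $h$ the operator $K_h$ is positive and ${\rm Re}\,\tilde e_0=1+O(q)$, so iteration gives (i). The norm bound in (ii) follows from (i), because $|K_h^\ell f|\le K_{{\rm Re}\,h}^\ell|f|$. Since $|\lambda_p|\le1$, telescoping $K_h^\ell\tilde e_p-\lambda_p^\ell\tilde e_p$ gives the rest. $\square$

\head{High frequencies} We show that $\om\ge2\sin(q_+/2)$, where $q_+=N^{-1/2}\ln N$, makes a negligible contribution for every $n\geq1$.

For $q_+\le q\le q_0$ (decreasing $q_0$ if necessary), apply Lemma 1(i) with $h=-\frac12$ to each segment in turn. Each pin costs a factor at most $C/q$, so (\ref{T}) gives $\la\mT\ra\le Cq^{-n}e^{-cNq^2}$. This is negligible.

Next take a compact interval of positive frequencies. The unpinned matrices $\hat T_l$ generate a noncompact, strongly irreducible group. By Furstenberg's theorem, $\ell^{-1}\la\ln|\hat T_\ell\cdots\hat T_1v|\ra$ tends to a positive limit, uniformly in the unit vector $v$ \cite{BL}. At each $\om$ we can therefore find $\ell$ and a small $\beta>0$ with $\sup_v\la|\hat T_\ell\cdots\hat T_1v|^{-\beta}\ra<1$. This inequality persists near $\om$. Iteration and compactness give $\la\|\hat D\|^{-\beta}\ra\le Ce^{-cN}$ on the whole interval, for some $\beta\in(0,1)$. By (\ref{T}), $\mT\le C(z_2\|\hat D\|)^{-\beta}$, and $z_2^{-\beta}$ is integrable, also at the band edge of model (b).

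Finally, for large $\om$ in model (a), expanding $\hat Z^{-1}$ in the off-diagonal part gives $\mT\le C\om^2(c\om^2)^{-2N}$. From now on $q\le q_+$, so that $d\om=(1+o(1))\,dq$ and $Nq^3\to0$.

\head{One pin} Here $M=G_NAP_1$, where $A$ has $N-2$ factors and $G_N=D(\gamma^{-1/2})+O(q)$ has determinant one. Put $\ep=\ep_1$. By (\ref{svd}) there are nonrandom orthonormal vectors $v,v^\perp$ with
\[
\|M\|_2^2=\ep^{-2}|G_NAv|^2+\ep^2|G_NAv^\perp|^2 .
\]
Lemma 1(i) with $h=-1$ gives $\la\mT\ra\le Cq^2$ for all $q\le q_+$. Fix $\beta\in(0,\frac14)$.

Suppose first that $\tau\ge(1+2\beta)\ln N$. Since $\mT\le1$, we have $\mT\le C(\ep/|Av|)^{2-2\beta}$. Thus $\la\mT\ra\le Cq^2N^\beta e^{-\tau\beta(1-\beta)}\le Cq^2N^{-c}$.

Suppose next that $\sqrt{\ln N}\le\tau\le(1-2\beta)\ln N$. Let $Q=\|A\|/|Av|$, and note that $Q\ge|Av|^{-2}$. Then
\begin{equation}
0\le4\ep^2|G_NAv|^{-2}-\mT\le C\ep^2|Av|^{-2}(\ep^2Q)^\beta .\label{one}
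\end{equation}
The function $f(\theta)=|G_Nv_\theta|^{-2}$ is the Jacobian of a map of the circle, so it has mean one. It converges uniformly as $q\to0$. Approximate it by trigonometric polynomials and use Lemma 1(ii) with $h=-1$. As $\tau\to\infty$ only the constant mode survives, and so $\la|G_NAv|^{-2}\ra\to1$ uniformly in this range.

To bound the right side of (\ref{one}), cut $A$ into at most $C(1+\tau)$ consecutive blocks $\mB_i$ of length at most $q^{-2}$. Put $A^{(i)}=\mB_i\cdots\mB_1$ and $A^{(0)}=1$. Write $A^{(i)}v^\perp=t_iA^{(i)}v+|A^{(i)}v|^{-1}\hat n_i$, where $\hat n_i$ is a unit normal to $A^{(i)}v$. Applying $\mB_{i+1}$ shows that $|t_{i+1}-t_i|\le\|\mB_{i+1}\|^2|A^{(i)}v|^{-2}$. Hence
\[
Q\le3\sum_{i\ge0}\|\mB_{i+1}\|^2\,|A^{(i)}v|^{-2}.
\]
Raise this to the power $\beta$ term by term. Apply Lemma 1(i) with $h=-1$ after block $i+1$, with $h=1+\beta$ on that block, and with $h=-1-\beta$ before it. The result is
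\[
\la|Av|^{-2}Q^\beta\ra\le C(1+\tau)e^{\tau\beta(1+\beta)} .
\]
Now $\ep^2\le CN^{-1}\ln N$ and $(1+\beta)(1-2\beta)<1$, so the right side of (\ref{one}) has average $o(\ep^2)$. Therefore $\la\mT\ra\simeq4q^2/\kappa_1^2$ in this range.

On the two remaining ranges of $\tau$ use $\la\mT\ra\le Cq^2$. Integrate over $q$, let $N\to\infty$, and then let $\beta\to0$. This amounts to integrating $4q^2/\kappa_1^2$ up to $q=2(\ln N/\mN)^{1/2}$, which gives (\ref{J1}).

\head{Smoothing of the phase} With two or more pins we need Fourier modes far beyond the reach of Lemma 1.

\stm{Lemma 2} {\it Fix $c_0>0$ and $0<\delta<1/20$. Let $c_0/N\le q\le q_+$, $c_0N\le\ell\le N$, and $h=-\frac12+is$ with $0\le s\le\ln^2N$. Suppose that $|p|\ge N^\delta/(q\sqrt N)$. Suppose also that either $|p|\le q^{-2}/\ln N$, or $|p|\le q^{-9/4}$ and $q\ge N^{-3/4}$. Then $\|K_h^\ell e_p\|_\infty$ is negligible, uniformly in these parameters.}

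\medskip
{\it Proof. Step 1: reversing a block.} Exchanging the two diagonal entries of $2\times2$ matrices reverses the order of products, and it leaves $S$ unchanged. Let $\mB$ be the matrix of a block of $b$ sites, let $\sigma_3={\rm diag}(1,-1)$, and put $\zeta=\frac12{\rm tr}(\sigma_3\mB)$. Reversing the masses in the block therefore sends $\mB$ to $\mB-2\zeta\sigma_3$, and $\zeta$ to $-\zeta$.

The quantity $\zeta$ is affine in each $\eta_j$ and has no constant term. Its linear part is
\[
\frac a2\sum_{j=1}^b\eta_j\sin[q(2j-b-1)] .
\]
For $b\ge2$ this has standard deviation comparable to $\varsigma_b=q\sqrt b\,\min(1,qb)$. Its fourth moment is at most $C\varsigma_b^4$. For $q^2b\le1$, orthogonality bounds the mean square of the remaining terms by $\sum_{j\ge2}\binom bj(\sigma a)^{2j}\le C(q^2b)^2$. Note that $q^2b/\varsigma_b=\max(q\sqrt b,b^{-1/2})$.

The Paley--Zygmund and Chebyshev inequalities now give constants $b_0,c,C$ with the following property. If $b\ge b_0$ and $q^2b$ is small, then $c\varsigma_b\le|\zeta|\le C\varsigma_b$ with probability at least $c$. We call such a block {\it active}. Reversal preserves both activity and the law of the masses.

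{\it Step 2: choosing the blocks.} Let $b$ be the least integer $\ge b_0$ with $|p|\varsigma_b\ge1/\ln N$. Put $\vartheta=1/(|p|\varsigma_b\ln N)\le1$. Since $b\le C\max\{1,(|p|q)^{-2},(|p|q^2)^{-2/3}\}$, the lower bound on $|p|$ gives
\[
b\le CN^{1-2\delta/3},\qquad q^2b\le CN^{-2\delta}\ln^2N .
\]
There are two cases.

(A) If $b>b_0$ or $|p|\le q^{-2}/\ln N$, then $\vartheta\ge c$.

(B) Otherwise $b=b_0$, $q\ge N^{-3/4}$, and $q^{-2}/\ln N<|p|\le q^{-9/4}$. Then $\vartheta\ge cq^{1/4}/\ln N$.

Let $r=\lceil N^{\delta/10}\rceil$ and $\ell_0=\min(\ell,\lceil10/q\rceil+r^2b)$. Then $\ell_0\ge r^2b$ and $q\ell_0\ge c$, and in case (B) $q\ell_0\ge10$. Because $\|K_h^{\ell-\ell_0}\|_\infty\le C$, it suffices to bound $K_h^{\ell_0}e_p$ at an arbitrary fixed $\theta$.

To the block of sites $j+1,\dots,j+b$ assign the phase $\phi=2\theta+q(2j+b)$. We can choose $r$ disjoint blocks in $[1,\ell_0]$ with
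\begin{equation}
c\vartheta\le|\sin\phi_i|\le C\vartheta,\qquad i=1,\dots,r.\label{place}
\end{equation}
Indeed, in case (A) at least half of the positions $j$ qualify. In case (B) the phase covers a full period in steps $2q$, so at least $c\vartheta/q\gg rb_0$ positions qualify.

{\it Step 3: a good event.} Let $A_{[j]}$ be the product over the first $j$ sites. Then $R_{-qj}A_{[j]}$ is a martingale, with increments $O(q)$ until its norm exceeds $2$. Put $\chi=q\sqrt{\ell_0}\ln N$. By Step 2, $\chi\to0$, and in case (B) $\chi\le Cq^{1/2}\ln N$. So $\chi=o(\vartheta)$ in both cases.

By Azuma's inequality, outside an event of negligible probability, every product over an interval in $[1,\ell_0]$ is within $C\chi$ of the corresponding rotation. Outside a further such event, at least $cr$ of our blocks are active. Call a configuration good if it has both properties.

Draw independent fair signs $\xi_i$, and reverse the active block $i$ when $\xi_i=-1$. The new configuration has the original law, so we may use it to compute $K_h^{\ell_0}e_p(\theta)$. Original configurations that are not good contribute negligibly, by the Cauchy--Schwarz inequality and Lemma 1(i) with $h=-1$. It remains to bound the average over $\xi$ for a fixed good configuration.

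{\it Step 4: averaging over the signs.} Replace each active $\mB_i$ by $\mB_i+w_i\sigma_3$, and let $Y(w)=(Y_1,Y_2)$ be the resulting image of $v_\theta$. We must average $e^{\Psi(w)}$ at $w_i=(\xi_i-1)\zeta_i$, where
\[
\Psi=(h+p)\ln(Y_1+iY_2)+(h-p)\ln(Y_1-iY_2).
\]
All interval products have norm at most $2$. Thus $|Y(w)-Y(0)|\le2[(1+2|w|)^r-1]$ for complex $w$, where $|w|=\max_i|w_i|$. So on the polydisc $|w|\le c/r$, the function $\Psi$ is analytic and $|\Psi(w)-\Psi(0)|\le C|p|$.

At $w=0$ we have $\partial_i\Psi=2h\,\partial_i\ln|Y|+2ip\,\alpha_i$, with $\partial_i\ln|Y|=O(1)$ and $\alpha_i=\partial_i\arg Y$. Let $v_i$ and $v_i'$ be the vectors entering and leaving block $i$. The later factors have determinant one, so
\[
\alpha_i=\det(v_i',\sigma_3v_i)/|Y(0)|^2=-\sin\phi_i+O(\chi).
\]
Write $\Psi(w)=\Psi(0)+2ip\sum_i\alpha_iw_i+\Phi(w)$. Cauchy's estimates give $|\Phi|\le C|p|r^2|w|^2+Cr|h||w|$. In particular $|\Phi|\le C$ for $|w|\le w_0=r^{-1}|p|^{-1/2}$. In both cases (A) and (B), the actual values of $w$ satisfy
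\[
|w|/w_0\le Cr/(|p|^{1/2}\vartheta\ln N)\le N^{-\delta/4}.
\]

Fix an integer $d$, and replace $e^\Phi$ by its Taylor polynomial of degree less than $d$. The error is $O(N^{-d\delta/4})$. (Expanding the nonlinear part of a phase in this way is familiar from combinatorial local limit theorems \cite{Berk}.) The polynomial has at most $(r+1)^d$ monomials. Each is bounded by $C$ and involves fewer than $d$ signs.

Averaging over any other active sign gives a factor of modulus $|\cos(2p\alpha_i\zeta_i)|$. By (\ref{place}) and the definition of $\vartheta$, $|p\alpha_i\zeta_i|$ is comparable to $1/\ln N$. The average over $\xi$ is therefore at most
\[
C(r+1)^d\exp[-c(cr-d)/\ln^2N]+O(N^{-d\delta/4}).
\]
Since $d$ is arbitrary, the lemma follows. $\square$

\medskip
As a consequence we get a bound in the spirit of the fractional moment method \cite{AM}. For every $\delta>0$, uniformly in $c_0/N\le q\le q_+$,
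\begin{equation}
\sup_{|v|=1}\la|P_{j+1}A_jv|^{-1}\ra\le C_\delta N^{\delta-1/2}.\label{frac}
\end{equation}
To prove it, consider the law of $\arg A_jv$ weighted by $|A_jv|^{-1}$. Its Fourier coefficients are values of $K_{-1/2}^{\ell_j}e_p$. They are bounded, and they are negligible for $p_-\le|p|\le p_+$, where $p_-=N^{\delta/2}/(q\sqrt N)$ and $p_+=q^{-2}/\ln N$. Testing against a Fej\'er kernel shows that every arc of length $1/p_+$ has mass at most $Cp_-/p_+$. By (\ref{svd}) there is an angle $\theta_*$ with
\begin{equation}
|P_{j+1}v_\theta|^{-1}\le C\min\{1/q,\ q/{\rm dist}(\theta,\theta_*)\}.\label{pinb}
\end{equation}
Summing over arcs gives the bound $Cp_-q\ln N$, and (\ref{frac}) follows.

\head{Two or more pins} Let $n\ge2$, and fix $c_0$ and $\delta$ small. We first remove the frequencies $q\le N^{-1/2-\delta}$.

For $q\le c_0/N$, follow the solution of the transfer recursion with $x_0=x_1=1$. Just after pin $j$ its slope $s_j=x_{l_j+1}-x_{l_j}$ is at least $k_jx_{l_j}/2$. Along the next segment $0<x_l\le CNs_j$, and the slope falls by at most $CN^2\om^2s_j\le s_j/2$. By induction $s_n\ge cN^{n-1}$. Hence $|y_N^+|\ge cN^{n-1}/q$, while the initial vector $(x_1,y_1^-)$ is bounded. So $\mT\le Cq^2N^{2-2n}$, and this range contributes $O(N^{-2n-1})$.

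For $c_0/N\le q\le N^{-1/2-\delta}$, apply $M$ to the unit vector most expanded by $P_1$. Use (\ref{T}), and then (\ref{frac}) with $\delta/n$ on each segment. This gives $\la\mT\ra\le CqN^{\delta-(n-1)/2}$, so this range contributes $O(N^{-(n+1)/2-\delta})$.

There remains the window $N^{-1/2-\delta}\le q\le q_+$. Let $(f,f')=\pi^{-1}\int_0^\pi\bar ff'\,d\theta$ and $h=-\frac12+is$. By Laplace's integral, $(1,\mL_h(M)1)$ is the Legendre function ${\sf P}_h(x)$ at $x=\|M\|_2^2/2$, and its modulus is at most one. Mehler's formula \cite{DLMF} states that, for $x\ge1$,
\[
\frac2{1+x}=\int_0^\infty\rho(s)\,{\sf P}_{-1/2+is}(x)\,ds,\qquad\rho(s)=\frac{2\pi s\tanh\pi s}{\cosh\pi s}.
\]
By (\ref{T}) and the independence of the segments, we get the exact expression
\begin{equation}
\la\mT\ra=\int_0^\infty\rho(s)\,\big(1,\mL_h(P_1)K_h^{\ell_1}\mL_h(P_2)\cdots K_h^{\ell_{n-1}}\mL_h(P_n)1\big)\,ds.\label{exact}
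\end{equation}
The range $s>\ln^2N$ is negligible.

Let $p_*=N^{2\delta}$. Define $\bar K_je_p=\lambda_p^{\ell_j}e_p$ for $|p|\le p_*$, and $\bar K_je_p=0$ otherwise. We claim that each $K_h^{\ell_j}$ in (\ref{exact}) may be replaced by $\bar K_j$.

Put $\mu^{(j)}_{pp'}=(e_p,\mL_h(P_j)e_{p'})$. The estimate (\ref{pinb}), valid for every pin, gives $|\mu^{(j)}_{pp'}|\le Cq\ln N$. Take $|p'|\le p_*$ and $Y=P_jv_\theta$. Then $\mL_h(P_j)e_{p'}=(Y_1+iY_2)^{h+p'}(Y_1-iY_2)^{h-p'}$. Moving $\theta$ off the real axis changes $Y_1\pm iY_2$ by a relative amount $O(|{\rm Im}\,\theta|/q^2)$. The function is thus analytic and bounded by $C/q$ in the strip $|{\rm Im}\,\theta|\le q^2/p_*$. Consequently $\sum_{|p|>q^{-9/4}}|\mu^{(j)}_{pp'}|$ is negligible.

Use Lemma 2 for $p_*<|p|\le q^{-9/4}$, and Lemma 1(ii) for $|p|\le p_*$. For $|p'|\le p_*$ we find
\[
\|(K_h^{\ell_j}-\bar K_j)\mL_h(P_{j+1})e_{p'}\|_\infty\le Cp_*^5\,q\ln N\,(q+Nq^3)\le N^{-1+11\delta}.
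\]
Now make the replacements one at a time, starting from the right. Each factor $\bar K_i\mL_h(P_{i+1})$ already replaced multiplies the sum of the moduli of the Fourier coefficients by at most $N^{-1/2+3\delta}$. Each factor $K_h^{\ell_i}\mL_h(P_{i+1})$ not yet replaced has norm at most $CN^{\delta-1/2}$, by (\ref{frac}). The first pin gives a factor $Cq\ln N$. The total error is $O(N^{-(n+1)/2+C_n\delta})$, with $C_n$ depending only on $n$. This proves the claim, with error $O(N^{-n/2-1/4})$ once $\delta$ is small.

We next compute the pin matrix elements. Let $L=\ln(1/\ep)$ and $F_p(y)=(1+e^{2y})^he^{2ip\arctan e^y}$. The substitution $\cot\theta=\pm\ep e^y$ gives
\[
(e_p,\mL_h(D(\ep))e_{p'})=(-1)^p\frac\ep\pi\sum_\pm\int_{-\infty}^\infty e^{2isy}\,\overline{F_{\mp p}(y-L)}\,F_{\pm p'}(-y-L)\,dy .
\]
Write $F_p=\mathbf 1_{y<0}+f_p$. Then $|f_p(y)|\le\min\{2,C(1+|p|+s)e^{-|y|}\}$. Define
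\[
g_p(s)=\frac12\sum_\pm\int_{-\infty}^\infty e^{-2isy}f_{\pm p}(y)\,dy,\qquad\text{so that}\quad|g_p|\le C\ln(2+|p|+s).
\]
The product of the two indicators integrates to $\sin(2sL)/s$. The mixed products give $\bar g_pe^{2isL}$ and $g_{p'}e^{-2isL}$. The product of the two $f$'s, and the tails omitted from the mixed products, are $O(p_*^2L\ep^2)$. Including the rotations in (\ref{svd}), we obtain for $|p|,|p'|\le p_*$
\begin{gather}
\mu^{(j)}_{pp'}=(-1)^{p+p'}\frac{2q}{\pi\kappa_j}I_j(p,p')+O(N^{-1+C\delta}),\nonumber\\
I_j(p,p')=\frac{\sin2sL_j}s+\bar g_pe^{2isL_j}+g_{p'}e^{-2isL_j},\qquad L_j=\ln\frac{\kappa_j}q .
\end{gather}
The signs cancel in the product over $j$. With $p_0=p_n=0$ and $\mathbf p=(p_1,\dots,p_{n-1})$, and for $\delta$ small enough, (\ref{exact}) becomes
\begin{gather}
\la\mT\ra=\frac{(2q/\pi)^n\,e^{-\tau/4}}{\kappa_1\cdots\kappa_n}\sum_{|p_j|\le p_*}W_{\mathbf p}\prod_{j=1}^{n-1}e^{2ip_jq\ell_j-3\tau_{\ell_j}p_j^2}+O(N^{-n/2-1/4}),\label{main}\\
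W_{\mathbf p}=\int_0^\infty\rho(s)\,e^{-\tau s^2}\prod_{j=1}^nI_j(p_{j-1},p_j)\,ds .\nonumber
\end{gather}
Integrated over the window, the error is $o(N^{-(n+1)/2})$.

We now evaluate $W_{\mathbf p}$ as $N\to\infty$ at fixed $\tau$ and $\mathbf p$. In this limit $2L_j/\ln N\to1$, while the differences $L_i-L_j$ stay constant. The function $\psi(s)=\rho(s)e^{-\tau s^2}/s^2$ decreases from $\psi(0)=2\pi^2$ and decays exponentially, uniformly in $\tau$.

{\it Case $n=2$.} Put $\tilde g_p=g_p+i/(2s)$, so that $I_j(p,p')=\overline{\tilde g_p}\,e^{2isL_j}+\tilde g_{p'}e^{-2isL_j}$. Every product $\rho|\tilde g_p\tilde g_{p'}|$ is integrable. The terms containing $e^{\pm2is(L_1+L_2)}$ vanish by the Riemann--Lebesgue lemma, so each $W_{\mathbf p}$ converges. Euler's beta integral, continued analytically, gives $\tilde g_0=\frac12{\rm B}(-is,\frac12)$. Hence $|\tilde g_0|^2=\pi\coth(\pi s)/(4s)$, and
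\begin{equation}
W_0\to\pi^2\int_0^\infty e^{-\tau s^2}\,\frac{\cos[2s\ln(\kappa_1/\kappa_2)]}{\cosh\pi s}\,ds .\label{W2}
\end{equation}

{\it Case $n=3$.} A term containing some $g$ has at most two factors $1/s$. It is a sum of integrable functions multiplied by $e^{2is(\pm L_1\pm L_2\pm L_3)}$, so it vanishes in the limit. The remaining term is $\int_0^\infty\psi(s)\prod_j\sin(2sL_j)\,ds/s$. Write the product of sines as one quarter of a sum of three sines minus a fourth. The resulting Dirichlet integrals are uniformly bounded because $\psi$ is monotone, and each tends to $\pi\psi(0)/2$. Thus $W_{\mathbf p}\to2\pi^2\cdot\pi/4$.

{\it Case $n\ge4$.} Use $|\sin(2sL_j)/s|\le C\min(\ln N,1/s)$. The terms containing some $g$ are then $O(\ln^n(2+|\mathbf p|)\,(\ln N)^{n-4}\ln\ln N)$. In the remaining term put $s=t/\ln N$. After division by $(\ln N)^{n-3}$, the integrand is dominated by $C\min(t^2,t^{2-n})$.

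Together, the last two cases give
\begin{equation}
(\ln N)^{3-n}\,W_{\mathbf p}\to2\pi^2\int_0^\infty t^{2-n}\sin^nt\,dt,\qquad n\ge3 .\label{Wn}
\end{equation}
In all three cases the same estimates show that, throughout the window,
\[
|W_{\mathbf p}|\le C\ln^n(2+|\mathbf p|)\,(\ln N)^{\max(n-3,0)}.
\]

Finally we integrate (\ref{main}), using $q^ndq=2^n\mN^{-(n+1)/2}\tau^{(n-1)/2}d\tau$. Dominated convergence applies to the sum and the integral together, because
\[
\sum_{\mathbf p\in\mathbb Z^{n-1}}\ln^n(2+|\mathbf p|)\int_0^\infty\tau^{(n-1)/2}e^{-\tau/4-c\tau|\mathbf p|^2}d\tau<\infty .
\]
The phase of the term $\mathbf p$ is $2q\sum_jp_j\ell_j=(4\sqrt\tau/\sigma)\,[\sqrt N\sum_jd_jp_j+o(1)]$. If $\sum_jd_jp_j\ne0$, that term vanishes by the Riemann--Lebesgue lemma in the variable $\sqrt\tau$. Otherwise its phase tends to zero.

For $n=2$ only $\mathbf p=0$ remains. Then (\ref{W2}) and $\int_0^\infty\tau^{1/2}e^{-\tau(s^2+1/4)}d\tau=\frac12\sqrt\pi\,(s^2+\frac14)^{-3/2}$ give (\ref{J2}). For $n\ge3$ we use (\ref{Wn}) and
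\[
\int_0^\infty\tau^{(n-1)/2}e^{-\tau(1/4+3\sum_jd_jp_j^2)}d\tau=2^{n+1}\,\Gamma\Big(\frac{n+1}2\Big)\Big(1+12\sum_jd_jp_j^2\Big)^{-(n+1)/2}.
\]
This gives (\ref{Jn}) and completes the proof of the theorem. $\square$

\head{Quantum case} In linear response at temperature $T$, the quantum current is obtained by inserting the weight $(x/\sinh x)^2$, with $x=\hbar\om/2k_BT$, in the frequency integral. RD observed that this weight should be irrelevant for long chains. It is at most one, and it tends to one uniformly on $q\le q_+$, outside which the contribution is negligible. So (\ref{J1})--(\ref{Jn}) hold unchanged at every fixed $T>0$.

\head{Discussion} The failure of the law $N^{-(n-1/2)}$ has a simple interpretation, which is not needed for the proof. Adjacent pins enclose a cavity, and a phonon crosses several cavities easily when their levels nearly coincide, as in the necklace states of localized systems \cite{Pendry}. For $n=3$ the two cavities hybridize with probability of order $\om$. A third pin thus costs a factor $\om$ on average, whereas the nonresonant estimate gives $\om^2$. For larger $n$, the detunings of the inner cavities can be traded against one another over many scales, and this produces the logarithms. With one pin, the mean transmission stays close to that of the pin alone until the disordered part becomes equally opaque, which happens at $\tau\approx\ln N$.

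The theorem can be compared with the numerical fits published by RD. For equal pins, (\ref{J2}) has their dependence on the parameters and gives $\mA_2\approx17.3$, where they fitted $17.28$. For $n=3$ and $n=4$ they measured slopes $-2.03$ and $-2.38$, against their predictions $-5/2$ and $-7/2$. Equation (\ref{Jn}) gives the local slopes $-2$ and $-5/2+1/\ln N$, and the latter is $-2.39$ at $N=10^4$. Their slope $-1.47$ for $n=1$ does not show the logarithm in (\ref{J1}), whose leading term would give about $-1.37$ at $N=10^5$. We have not estimated the rate of convergence, so these comparisons are only indicative.

The prefactor for $n\geq3$ also depends on the arithmetic of the pin positions. We have $\Theta=1$ when the $d_j$ are rationally independent, and $\Theta>1$ otherwise, for instance for equally spaced pins. All our results concern the disorder average. Since rare resonances enter that average, the current in a typical sample with many pins may be much smaller, and its distribution remains to be found.

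\end{document}
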